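# A short proof of the strong asymptotics for Bergman polynomials on domains with corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Stylianopoulos's strong asymptotics for the Bergman polynomials of a domain bounded by a piecewise analytic curve without cusps. We extend the exterior conformal map to a function $\varphi$ inside the domain and observe that the $n$th Bergman polynomial is a multiple of an orthogonal projection of $\partial(\varphi^{n+1})$. The asymptotics then follow from Green's formula and Pythagoras' theorem. The proof also improves the pointwise error term and extends to piecewise $C^2$ curves.

## 1. Introduction

Let $\Gamma$ be a Jordan curve with interior $G$ and exterior $\Omega$. Let $\Phi(z)=\gamma z+O(1)$, $\gamma>0$, map $\Omega$ conformally onto $\{|w|>1\}$, and write
$$\Psi(w)=\Phi^{-1}(w)=w/\gamma+b_0+b_1/w+b_2/w^2+\cdots .$$
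The Bergman polynomials $p_n(z)=\lambda_nz^n+\cdots$, $\lambda_n>0$, are orthonormal with respect to area measure $dA$ on $G$. Define $\alpha_n$ and $A_n$ by
$$\frac{n+1}{\pi}\,\frac{\gamma^{2(n+1)}}{\lambda_n^2}=1-\alpha_n,\qquad
p_n=\sqrt{\frac{n+1}{\pi}}\;\Phi^n\Phi'\,(1+A_n)\quad\text{in }\Omega .$$

We call $\Gamma$ *piecewise analytic without cusps* if it consists of finitely many regular analytic arcs, endpoints included, which meet at points $z_1,\dots,z_N$ with exterior angles $\omega_j\pi$, $0<\omega_j<2$. By subdividing we may assume $N\ge3$.

### Known results

Strong asymptotics were proved by Carleman [2] for analytic curves and by Suetin [11] for smooth curves; see Hübner [5] for recent work on the smooth weighted case. For piecewise analytic curves without cusps, Stylianopoulos [10, Theorems 1.1 and 1.2] proved that, for $n\ge1$ and $z\in\Omega$,
$$0\le\alpha_n\le\frac Cn,\qquad
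|A_n(z)|\le\frac{C}{\operatorname{dist}(z,\Gamma)\,|\Phi'(z)|}\,\frac1{\sqrt n}+\frac Cn .\tag{1}$$
His proof has four main parts:

- **(a)** an $L^2(\Omega)$ estimate for the singular part of $\Phi^n\Phi'$, using Cauchy integrals, an $n$-dependent splitting of $\Omega$, and a case analysis on the angles;
- **(b)** a pointwise estimate for the same function;
- **(c)** a comparison of Bergman and Faber polynomials, using quasiconformal reflection;
- **(d)** a growth estimate for polynomials, again using quasiconformal reflection.

Beckermann and Stylianopoulos [1] gave a shorter proof of (c), based on the strengthened Grunsky inequality for quasicircles. They also showed that $A_n=O(1/n)$ on compact subsets of $\Omega$. They quote (a) from [10]. Building on their work, Miña-Díaz and Wennman [8, Proposition 2.1] obtained
$$|A_n(z)|\le \frac{C_\delta\,|\Phi(z)|}{n\,(|\Phi(z)|-1)}$$
at distance greater than $\delta$ from the corners. An example of Miña-Díaz [7] shows that the order $1/n$ for $\alpha_n$ cannot be improved.

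### What is new

We prove the following theorem without using any of (a)–(d), quasiconformal maps, or the Grunsky operator.

**Theorem 1.** *Let $\Gamma$ be piecewise analytic without cusps. There is a constant $M=M(\Gamma)$ such that, for all $n\ge0$ and $z\in\Omega$,*
$$0\le\alpha_n\le\frac{M}{n+1},\qquad
|A_n(z)|\le\frac{3M}{n+1}\left(1+\frac1{|\Phi(z)|-1}\right).$$

Koebe's one-quarter theorem, applied to $\Phi$ on the disc of radius $\operatorname{dist}(z,\Gamma)$ about $z$, gives
$$|\Phi(z)|-1\ \ge\ \tfrac14\operatorname{dist}(z,\Gamma)\,|\Phi'(z)| .\tag{2}$$
So Theorem 1 implies (1), even with $1/n$ in place of $1/\sqrt n$. It also contains the two pointwise bounds quoted from [1] and [8], and removes the restriction to points away from the corners.

The proof is in Sections 2–4. Section 5 shows that Theorem 1 holds for piecewise $C^2$ curves, and recovers the lower bound for $\alpha_n$ in [10, Theorem 1.3]. To my knowledge, the improved bound near the corners and the piecewise $C^2$ case are new.

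Several ingredients have precedents. Reflecting $\Phi$ across the arcs is used by Gaier [4] and in [10]. Turning contour integrals into area integrals by a non-analytic extension is a standard device; see Dyn'kin [3] and, with a quasiconformal reflection, [10]. Bounding each coefficient of $p_n$ by a product of two small quantities appears in matrix form in [1, §2].

## 2. Classical facts

The letters $c,C$ denote positive constants depending only on $\Gamma$, and $a\asymp b$ means $ca\le b\le Ca$. We write $\mathbb P_n$ for the polynomials of degree at most $n$, and put
$$(f,g)=\frac1\pi\int_Gf\bar g\,dA,\qquad \|f\|^2=(f,f),\qquad |Du|=|\partial u|+|\bar\partial u| .$$
Thus $\|p_n\|^2=1/\pi$. Let
$$Z=\{z_1,\dots,z_N\},\qquad r(z)=\operatorname{dist}(z,Z),\qquad \rho(z)=\prod_{j}|z-z_j|^{1/\omega_j}.$$

**The conformal map at a corner.** We use Warschawski's theorem [9, Theorem 3.9]. Suppose that near $\Psi(w_0)$, $|w_0|=1$, the curve consists of two Dini-smooth arcs (for example $C^2$ arcs) meeting at exterior angle $\omega\pi>0$. Then
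$$\frac{\Psi(w)-\Psi(w_0)}{(w-w_0)^{\omega}}\qquad\text{and}\qquad\frac{\Psi'(w)}{(w-w_0)^{\omega-1}}$$
are continuous and nonzero near $w_0$ in $\{|w|\ge1\}$. Apply this at every point of $\Gamma$, with $\omega=1$ off $Z$. It shows that $\Phi'$ extends continuously to $\Gamma\setminus Z$, and that on bounded parts of $\overline\Omega\setminus Z$,
$$|\Phi'|\asymp\rho/r,\qquad\text{and}\qquad|\Phi-\Phi(z_j)|\le C\rho\ \text{ near }z_j .\tag{3}$$

**Green's formula.** Let $u,v$ be bounded and $C^1$ on $\overline G\setminus Z$, with $|Du|,|Dv|=O(r^{-1/2})$. Then
$$(\partial u,\partial v)-(\bar\partial u,\bar\partial v)=\frac1{2\pi i}\int_\Gamma\bar v\,du .\tag{4}$$
To see this, apply Stokes' theorem after removing discs of radius $\delta$ about the corners. The circular arcs contribute $O(\delta^{1/2})$, and we let $\delta\to0$.

**The inequality $\alpha_n\ge0$.** This is the usual area-theorem argument, and it is valid for every Jordan curve. Let $m=n+1$ and let $F$ be the polynomial part of $\Phi^m$ at infinity, so that $F(\Psi(w))=w^m+\sum_{l\ge1}a_lw^{-l}$. For $R>1$, Green's formula inside the level curve $|\Phi|=R$ gives
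$$\|F'\|^2\le\frac1{2\pi i}\int_{|\Phi|=R}\bar F\,dF=mR^{2m}-\sum_{l\ge1}l\,|a_l|^2R^{-2l}.$$
Hence $\|F'\|^2\le m-|a_1|^2$. On the other hand, $F'$ has degree $n$ and leading coefficient $m\gamma^m$, so $\|F'\|^2\ge\|m\gamma^mp_n/\lambda_n\|^2=m(1-\alpha_n)$. Therefore
$$\alpha_n\ge|a_1|^2/m\ge0 .\tag{5}$$

## 3. An extension of $\Phi$ into $G$

**Lemma 2.** *There are a constant $M$ and a bounded $C^1$ function $\varphi$ on $\overline G\setminus Z$ such that $\varphi=\Phi$ on $\Gamma\setminus Z$, $|D\varphi|\le Cr^{-1/2}$, and*
$$\frac1\pi\int_G|\varphi|^{\,l-2}\,|\bar\partial\varphi|\,|D\varphi|\,dA\le\frac{M}{l^2}\qquad(l=2,3,\dots).\tag{6}$$

*Proof.* We reflect $\Phi$ into a thin lens along each arc, and then patch it to an explicit function on the rest of $G$.

*Reflection.* Write the positively oriented arcs as $\sigma_j([0,1])$, with $\sigma_j$ conformal in a neighbourhood of $[0,1]$. Put
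$$h(x)=\epsilon\,x(1-x),\qquad L=\{x+iy:\ 0<x<1,\ |y|<4h(x)\}.$$
Near each endpoint, $\sigma_j(L)$ lies in a sector of opening $O(\epsilon)$ about the tangent ray of the arc. Since there are no cusps, the two tangent rays at each corner are distinct. We may therefore fix $\epsilon\le1/4$ so small that the lenses $\sigma_j(L)$ are pairwise disjoint and miss $Z$, and each $\sigma_j$ is bi-Lipschitz on $L$. Then $\sigma_j$ maps the upper half of $L$ into $G$ and the lower half into $\Omega$.

Let $V$ be the set of all points $z=\sigma_j(x+iy)$ with $0<x<1$ and $0\le y<2h(x)$. Let $U\subset V$ be the part where $y<h(x)$. For $z\in V$ put
$$z^*=\sigma_j(x-iy),\qquad\widetilde\Phi(z)=1\big/\,\overline{\Phi(z^*)} .$$
Then $\bar\partial\widetilde\Phi=0$, and $\widetilde\Phi=\Phi$ on $\Gamma\setminus Z$. The bi-Lipschitz property gives
$$r(z)\asymp r(z^*)\asymp h(x),\qquad\rho(z)\asymp\rho(z^*),\qquad\operatorname{dist}(z^*,\Gamma)\ge cy .$$
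The last bound holds because the open disc of radius $y/2$ about $x-iy$ lies in the lower half of $L$. By (2) and (3), $|\Phi(z^*)|\ge1+cy\rho/r$. Since $y\rho/r$ is bounded, this and (3) give
$$|\widetilde\Phi|\le e^{-cy\rho/r},\qquad|D\widetilde\Phi|\le C\rho/r\qquad\text{on }V.\tag{7}$$

*Patching.* Choose a smooth function $\beta$ on $\mathbb C$ with $|\beta|\le1$ which equals the constant $\Phi(z_j)$ near each $z_j$. Put $g=\beta e^{-\rho}$. Then
$$|g|\le e^{-\rho},\quad|Dg|\le C\rho/r\quad\text{on }\overline G\setminus Z,\qquad\quad|\widetilde\Phi-g|\le C\rho\quad\text{on }V.\tag{8}$$
For the last inequality, note that near $z_j$ both functions are within $C\rho$ of $\Phi(z_j)$, by (3), while $\rho\ge c$ away from the corners.

Let $\eta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. Put $\chi=\eta(y/h(x))$ on $V$ and $\chi=0$ on $G\setminus V$. Then $|D\chi|\le C/r$. Define
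$$\varphi=\chi\,\widetilde\Phi+(1-\chi)\,g .$$
By (7) and (8), $|\varphi|\le1$ and
$$|D\varphi|\le\chi|D\widetilde\Phi|+|Dg|+|D\chi|\,|\widetilde\Phi-g|\le C\rho/r .$$
This is at most $Cr^{-1/2}$, since every $\omega_j<2$.

*The integral.* On $U$ we have $\varphi=\widetilde\Phi$. So $\varphi=\Phi$ on $\Gamma\setminus Z$, and $U$ contributes nothing to (6). On $V\setminus U$ we have $y\ge h(x)\ge cr$. Hence (7) and (8) give $|\varphi|\le e^{-c\rho}$ on all of $G\setminus U$.

Where $z_j$ is the nearest corner, $r=|z-z_j|$ and $\rho\asymp r^{1/\omega_j}$. Using polar coordinates about $z_j$ and then the substitution $t=r^{1/\omega_j}$, we bound the left side of (6) by
$$C\int_Ge^{-cl\rho}\,\frac{\rho^2}{r^2}\,dA
\le C\sum_j\int_0^\infty e^{-clr^{1/\omega_j}}\,r^{2/\omega_j}\,\frac{dr}r
=C\sum_j\omega_j\int_0^\infty e^{-clt}\,t\,dt\le\frac{M}{l^2}.\qquad\blacksquare$$

## 4. Proof of Theorem 1

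For $k\in\mathbb Z$ define
$$u_k=\varphi^k\ \ (k\ge0),\qquad u_k=\bar\varphi^{\,|k|}\ \ (k<0),\qquad f_k=\partial u_k .$$
Since $|\Phi|=1$ on $\Gamma$, we have $u_k=\Phi^k$ and $\bar u_k=\Phi^{-k}$ there. By (6) with $l=m+|k|$,
$$|(\bar\partial u_m,\bar\partial u_k)|\le\frac{m|k|}{(m+|k|)^2}\,M\le M\qquad(m\ge1,\ k\in\mathbb Z).\tag{9}$$
From now on let $n\ge0$ and $m=n+1$.

**Step 1: two applications of Green's formula.** First take $u=u_m$ and $v=u_k$ in (4). The right side is $\frac1{2\pi i}\int_{|w|=1}w^{-k}\,d(w^m)=m\delta_{mk}$. So (9) gives
$$|(f_m,f_k)-m\delta_{mk}|\le M\qquad(k\in\mathbb Z).\tag{10}$$

Next let $u$ be a primitive of a polynomial $q\in\mathbb P_n$, and let $v=u_k$. Then
$$(q,f_k)=\frac1{2\pi i}\int_\Gamma q\,\Phi^{-k}\,dz .$$
Moving the contour to a level curve of $\Phi$, we see that this is the coefficient of $w^{k-1}$ in the Laurent series of $q(\Psi(w))\Psi'(w)$. Hence
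$$q=\Phi'\sum_{k\le m}(q,f_k)\,\Phi^{k-1}\quad\text{in }\Omega,\tag{11}$$
and $(q,f_m)$ equals $\gamma^{-m}$ times the coefficient of $z^n$ in $q$.

**Step 2: the leading coefficient.** By the last remark, $f_m\perp\mathbb P_{n-1}$ and $(p_n,f_m)=\lambda_n\gamma^{-m}$. The orthogonal projection of $f_m$ onto $\mathbb P_n$ is therefore
$$P=\pi\lambda_n\gamma^{-m}\,p_n=\sqrt{\frac{\pi m}{1-\alpha_n}}\;p_n,\qquad\text{with}\quad\|P\|^2=\frac m{1-\alpha_n}.\tag{12}$$
Pythagoras' theorem and (10) give
$$\frac{m\,\alpha_n}{1-\alpha_n}+\|f_m-P\|^2=\|f_m\|^2-m\le M .$$
Both terms on the left are nonnegative, by (5). Thus
$$0\le\alpha_n\le\frac Mm,\qquad\operatorname{dist}(f_m,\mathbb P_{m-1})=\|f_m-P\|\le\sqrt M .\tag{13}$$

**Step 3: the pointwise estimate.** We have
$$\operatorname{dist}(f_k,\mathbb P_n)\le\sqrt M\qquad\text{for every }k\le m .$$
For $1\le k\le m$ this follows from (13) with $k$ in place of $m$. For $k=0$ we have $f_0=0$. For $k<0$ we have $\|f_k\|=\|\bar\partial u_{|k|}\|\le\sqrt M$ by (9).

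Since $f_m-P\perp\mathbb P_n$, the Cauchy–Schwarz inequality now gives
$$|(f_m-P,f_k)|\le\|f_m-P\|\,\operatorname{dist}(f_k,\mathbb P_n)\le M\qquad(k\le m).$$
Together with (10), this shows that $(P,f_k)=m\delta_{mk}+d_k$ with $|d_k|\le2M$. Taking $q=P$ in (11) and using (12), we obtain
$$1+A_n=\sqrt{1-\alpha_n}\,\Big(1+\frac1m\sum_{k\le m}d_k\,\Phi^{k-m}\Big).$$
Summing the geometric series,
$$|A_n|\le\alpha_n+\frac{2M}m\,\frac{|\Phi|}{|\Phi|-1}\le\frac{3M}{m}\Big(1+\frac1{|\Phi|-1}\Big).\qquad\blacksquare$$

## 5. Two complements

### Piecewise $C^2$ curves

**Theorem 3.** *Theorem 1 remains true if the arcs of $\Gamma$ are only regular $C^2$ arcs, endpoints included, meeting without cusps.*

*Proof.* Section 2 applies to such curves, so we only need to recheck Lemma 2. Let $\zeta_j$ be a regular $C^2$ parametrization of the $j$th arc, extended slightly beyond $[0,1]$, and put
$$\sigma_j(x+iy)=\zeta_j(x)+iy\,\zeta_j'(x).$$
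This is an orientation-preserving $C^1$ diffeomorphism near $[0,1]$. The proof of Lemma 2 goes through unchanged, except that $\bar\partial\widetilde\Phi$ need not vanish. So we must estimate the contribution of $U$ to (6).

We have $\bar\partial\sigma_j=\frac i2y\,\zeta_j''(x)=O(|y|)$, and hence also $\bar\partial(\sigma_j^{-1})=O(|y|)$. The chain rule gives $\partial z^*=O(y)$ on $V$, and therefore $|\bar\partial\widetilde\Phi|\le Cy\rho/r$. At the point $\sigma_j(x+iy)\in U$ we have $\rho/r\asymp s_j(x):=|\Phi'(\zeta_j(x))|$, by (3). By (7), the contribution of $U$ to (6) is thus at most
$$C\sum_j\int_0^1\!\!\int_0^\infty e^{-cl\,s_j(x)\,y}\,s_j(x)^2\,y\,dy\,dx\le\frac C{l^2}.\qquad\blacksquare$$

### The lower bound for $\alpha_n$

Let $\Gamma$ be a rectifiable curve with a $K$-quasiconformal reflection $\tau$, and put $\kappa=(K-1)/(K+1)$. Theorem 1.3 of [10] states that
$$\alpha_n\ge\frac{\pi(1-\kappa^2)}{A(G)}\,(n+1)\,|b_{n+1}|^2,\tag{14}$$
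where $A(G)$ is the area of $G$. We deduce this from (5).

With $m=n+1$, the coefficient of $1/z$ in $\Phi^m$ is
$$\frac1{2\pi i}\int_{|w|=2}w^m\,\Psi'(w)\,dw=-mb_m .$$
So $F=\Phi^m+mb_m/z+O(z^{-2})$, and $a_1=m\gamma b_m$. Thus (5) says that, for every Jordan curve,
$$\alpha_n\ge\gamma^2\,(n+1)\,|b_{n+1}|^2 .$$

It remains to check that $A(G)\ge\pi(1-\kappa^2)/\gamma^2$. This is the Kühnau–Lehto area theorem (see [6]), whose proof we recall. The map $T(w)=\tau(\Psi(1/\bar w))$ takes the unit disc $\mathbb D$ onto $G$, is $K$-quasiconformal, and has continuous boundary values $\Psi$. By Green's formula,
$$\int_{\mathbb D}\partial T\,dA=\frac12\int_0^{2\pi}\Psi(e^{i\theta})\,e^{-i\theta}\,d\theta=\frac\pi\gamma .$$
Since $|\bar\partial T|\le\kappa|\partial T|$ almost everywhere, the Cauchy–Schwarz inequality gives
$$A(G)=\int_{\mathbb D}\big(|\partial T|^2-|\bar\partial T|^2\big)\,dA\ge(1-\kappa^2)\int_{\mathbb D}|\partial T|^2\,dA\ge\frac{\pi(1-\kappa^2)}{\gamma^2}.$$
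This proves (14).
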